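\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\PJ}[1]{P$_{\rm #1}$}
\newcommand{\pf}{\noindent{\sl Proof.} }
\begin{document}
\begin{center}
{\large Differential Equations for the Generating Functions of the Hankel
Determinant Formula for the Toda and Painlev\'e Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the generating function for the entries of the Hankel determinant
formula for the Toda equation with arbitrary meromorphic initial data, and
determine when it satisfies an algebraic differential equation in the
spectral parameter. For a chain that does not terminate, this happens if and
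only if the chain is of finite-gap or isomonodromic type. Among Okamoto's Toda
chains for generic solutions of the Painlev\'e II--VI equations, it happens
only for Painlev\'e II and IV. For Painlev\'e IV we also obtain the growth of
the entries in terms of two Stokes multipliers.
\end{abstract}

\section{Introduction}
This article is concerned with the Toda equation
\begin{equation}
\kappa_n''\kappa_n-(\kappa_n')^2=\kappa_{n+1}\kappa_{n-1}-\psi_{-1}\psi_1\kappa_n^2,
\qquad \kappa_{\pm1}=\psi_{\pm1},\quad\kappa_0=1,\label{toda}
\end{equation}
where ${}'=d/dt$, and with its relation to the Painlev\'e equations, in
particular to the fourth equation (\PJ{IV})
\begin{equation}
y''=\frac{(y')^2}{2y}+\frac32y^3-2ty^2+\left(\frac{t^2}{2}+\alpha_0-\alpha_1\right)y
-\frac{\alpha_2^2}{2y},\qquad \alpha_0+\alpha_1+\alpha_2=1.\label{P4}
\end{equation}
Okamoto \cite{Ok} showed that the $\tau$ functions of \PJ{II},\dots,\PJ{VI},
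arranged along a translation of the parameters, solve the Toda equation.
Kajiwara, Masuda, Noumi, Ohta and Yamada \cite{KMNOY} expressed $\kappa_n$ by
Hankel determinants, and so obtained a determinant formula for each of these
five equations.

The meaning of the entries $a_n$ of these determinants has been sought in
their generating function $F=\sum a_n\lambda^{-n}$. For rational solutions of
\PJ{II} and \PJ{IV} it is given by Airy functions \cite{IKN,GK}. Joshi,
Kajiwara and Mazzocco \cite{JKM2,JKM4} treated the generic solutions of these
two equations. They found that $F$ obeys a Riccati equation in $t$ and another
in $\lambda$, and that the two linearize to the isomonodromic problem. They
also proved that $F$ is summable, and suggested that the same structure would
appear for the other Painlev\'e equations.

The equation in $t$ was later shown to hold for every solution of the Toda
equation \cite{KMO,PSZ}. As for the equation in $\lambda$, Mano \cite{Mano} and
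Ishikawa, Mano and Tsuda \cite{IMT} derived determinant formulas from general
isomonodromic systems, and a Riccati equation in $\lambda$ is also the starting
point of the theory of Laguerre--Hahn polynomials \cite{Mag,RW}. In all these
works a differential equation in $\lambda$ is given in advance. Which
solutions of the Toda equation possess one? And do the formulas of
\cite{KMNOY} for \PJ{III}, \PJ{V} and \PJ{VI} possess one?

Our aim is to settle both questions. Section 2 recalls the determinant formula.
In Section 3 we determine all meromorphic $\psi_{\pm1}$ for which $F$ satisfies
an algebraic differential equation in $\lambda$, of any order and degree. If no
$\kappa_n$ vanishes identically, any such equation forces $F$ to be quadratic
or to come from an isomonodromic problem (Theorem \ref{main}). The main theorem
of \cite{JKM4} is thus extended to a necessary and sufficient condition. In
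Section 4 we characterize \PJ{IV} within this class, and answer the second
question in the negative for generic solutions (Theorem \ref{no}). We also
replace the upper bound of \cite{JKM4} for the entries by an asymptotic formula
(Theorem \ref{growth}). Some remarks are collected in Section 5.

\section{Hankel Determinant Formula}
\subsection{Determinant formula and generating functions}
Let $\K$ be the field of meromorphic functions on a domain $D\subset\C$. We take
arbitrary $u=\psi_{-1}$ and $v=\psi_1$ in $\K$, call them the \emph{seeds}, and
denote by $D^*$ the complement of their poles. Put $a_0=v$, $b_0=u$ and
\begin{equation}
a_n=a_{n-1}'+u\sum_{k=0}^{n-2}a_ka_{n-2-k},\qquad
b_n=b_{n-1}'+v\sum_{k=0}^{n-2}b_kb_{n-2-k}.\label{rec}
\end{equation}
\begin{theorem}[\cite{KMNOY}]
The functions $\kappa_0=1$, $\kappa_n=\det(a_{i+j-2})_{1\le i,j\le n}$ and
$\kappa_{-n}=\det(b_{i+j-2})_{1\le i,j\le n}$ $(n>0)$ satisfy Equation (\ref{toda}).
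\end{theorem}
The chain is called \emph{infinite} if $\kappa_n\neq0$ in $\K$ for all
$n\in\mathbb Z$. The generating functions are the formal series
$F=\sum_{n\ge0}a_n\lambda^{-n}$ and $G=\sum_{n\ge0}b_n\lambda^{-n}$. It is
convenient to use
\[
f=\frac{F(t,\lambda)}{\lambda},\qquad g=-\frac{G(t,-\lambda)}{\lambda},
\]
which belong to $\K((\lambda^{-1}))$. A prime always denotes the $t$-derivative,
and a subscript $\lambda$ the $\lambda$-derivative. The relations (\ref{rec})
say that $f$ and $g$ are the unique solutions of order $O(\lambda^{-1})$ of
\begin{align}
f'&=-uf^2+\lambda f-v,\label{ricf}\\
g'&=-vg^2-\lambda g-u.\label{ricg}
\end{align}
Introduce the matrices $\sigma_3={\rm diag}(1,-1)$ and
\[
B=\begin{pmatrix}-\lambda/2&u\\-v&\lambda/2\end{pmatrix},\qquad
\Phi=\begin{pmatrix}1&-g\\f&1\end{pmatrix}.
\]
Equations (\ref{ricf}) and (\ref{ricg}) give
\begin{equation}
\Phi'=B\Phi-\Phi\,{\rm diag}\left(uf-\tfrac\lambda2,\ vg+\tfrac\lambda2\right),\qquad
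(1+fg)'=-(uf+vg)(1+fg).\label{Phi}
\end{equation}

\subsection{Rational and formal solutions of the Riccati equation}
When $\kappa_k\ne0$, let $f_k$ be the series $f$ built from the seeds
$u_k=\kappa_{k-1}/\kappa_k$ and $v_k=\kappa_{k+1}/\kappa_k$. Part (i) of the next
lemma is the shift relation of \cite{JKM4,KMO}.
\begin{lemma}\label{shift}
(i) If $\kappa_k\kappa_{k+1}\ne0$, then $f_{k+1}=\lambda v_k-v_k'-v_k^2/f_k$.

\noindent(ii) The series $f$ (resp.\ $g$) is rational in $\lambda$ if and only if
$\kappa_n=0$ for some $n>0$ (resp.\ $n<0$).
\end{lemma}
\pf We have $u_{k+1}=1/v_k$, and Equation (\ref{toda}) at $k$ and $k+1$ gives
$v_{k+1}=v_k''-(v_k')^2/v_k+u_kv_k^2$. By substitution, the right-hand side in
(i) satisfies Equation (\ref{ricf}) for these seeds. It is $O(\lambda^{-1})$, so
it equals $f_{k+1}$.

If $n$ is the least positive index with $\kappa_n=0$, then $v_{n-1}=0$ and
$f_{n-1}=0$, so $f$ is rational by (i). Conversely, if $f$ is rational, the $a_n$
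obey a linear recurrence over $\K$, and $\kappa_n=0$ for large $n$. For $g$,
exchange $u$ and $v$. $\square$

\medskip
Let $\mathcal P$ be the field of Puiseux series in $\lambda^{-1}$ over the
algebraic closure of $\K$. It is algebraically closed, and the $t$-derivative
acts on it coefficientwise. Write $\deg w$ for the highest exponent of $\lambda$
in $w$. Since $\deg w'\le\deg w$, we have
\begin{equation}
w'=cw,\quad w\neq0\quad\Longrightarrow\quad \deg c\le0.\label{deg}
\end{equation}
\begin{lemma}\label{two}
If $u\ne0$, the only solutions of Equation (\ref{ricf}) in $\mathcal P$ are $f$
and $-1/g$.
\end{lemma}
\pf That $-1/g=\lambda/u+O(1)$ is a solution follows from Equation (\ref{ricg}).
Two solutions satisfy $(h_1-h_2)'=\{\lambda-u(h_1+h_2)\}(h_1-h_2)$. Let $h$ be a
third solution. By (\ref{deg}), comparison with $f$ gives $uh=\lambda+O(1)$,
while comparison with $-1/g$ gives $uh=O(1)$. This is impossible. $\square$

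\section{Generating Functions and Isomonodromic Problem}
\subsection{Main theorem}
Consider a polynomial $\Lambda\in\C[\lambda]$ and a matrix
\[
A=\begin{pmatrix}P&Q\\R&-P\end{pmatrix}\ne0,\qquad P,Q,R\in\K[\lambda].
\]
The compatibility condition of the linear system
\begin{equation}
\Lambda Y_\lambda=AY,\qquad Y'=BY\label{lax}
\end{equation}
is $A'=[B,A]+\Lambda B_\lambda$, that is,
\begin{equation}
P'=uR+vQ-\frac\Lambda2,\qquad Q'=-\lambda Q-2uP,\qquad R'=\lambda R-2vP.\label{comp}
\end{equation}
For $\Lambda\ne0$, (\ref{lax}) is an isomonodromic problem. For $\Lambda=0$,
(\ref{comp}) is the stationary equation that defines finite-gap seeds, singular
spectral curves being allowed.

\begin{theorem}\label{main}
Suppose that the chain is infinite. The following conditions are equivalent.
\begin{description}
\item[(i)] $F$ satisfies a nontrivial algebraic differential equation in
$\lambda$ with coefficients in $\K(\lambda)$.
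\item[(ii)] The series $\partial_\lambda^jF(t,\lambda)$,
$\partial_\lambda^jG(t,-\lambda)$ $(j\ge0)$ are algebraically dependent over
$\K(\lambda)$.
\item[(iii)] For uncountably many $t_0\in D^*$, the series
$\partial_\lambda^jF(t_0,\lambda)$, $\partial_\lambda^jG(t_0,-\lambda)$ $(j\ge0)$
are algebraically dependent over $\C(\lambda)$.
\item[(iv)] Equation (\ref{comp}) has a solution $(\Lambda,A)$ with $A\neq0$.
\end{description}
When they hold, $f=F/\lambda$ satisfies
\begin{equation}
\Lambda f_\lambda=R-2Pf-Qf^2.\label{ricl}
\end{equation}
If $F$ is algebraic over $\K(\lambda)$, it is quadratic and one can take
$\Lambda=0$. Otherwise $\Lambda\ne0$, the matrix $A/\Lambda$ is unique, and
$F=\lambda Y_2/Y_1$ for a formal solution of the isomonodromic problem
(\ref{lax}).
\end{theorem}
We first show that (iv) implies Equation (\ref{ricl}), and then treat the
algebraic and transcendental cases of the converse.

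\subsection{Riccati equation in the spectral parameter}
\begin{lemma}\label{direct}
For any seeds, Equation (\ref{comp}) implies Equation (\ref{ricl}) and
\begin{equation}
(P+Qf)'=\Lambda\left(uf_\lambda-\tfrac12\right).\label{closed}
\end{equation}
\end{lemma}
\pf Put $\Pi=R-2Pf-Qf^2$. From Equations (\ref{ricf}) and (\ref{comp}) we find
\[
f_\lambda'=(\lambda-2uf)f_\lambda+f,\qquad \Pi'=(\lambda-2uf)\Pi+\Lambda f.
\]
Hence $w=\Lambda f_\lambda-\Pi$ satisfies $w'=(\lambda-2uf)w$, and $w=0$ by
(\ref{deg}). The same equations give $(P+Qf)'=u\Pi-\Lambda/2$. $\square$

\medskip
If $\Lambda\ne0$, Equation (\ref{closed}) says that the form under the integral in
\begin{equation}
Y=\begin{pmatrix}1\\f\end{pmatrix}
\exp\int\left\{\frac{P+Qf}{\Lambda}\,d\lambda+\left(uf-\frac\lambda2\right)dt\right\}
\label{Y}
\end{equation}
is closed. By Equations (\ref{ricf}) and (\ref{ricl}), $Y$ is a formal solution
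of (\ref{lax}).

\subsection{Algebraic generating functions}
\begin{proposition}\label{alg}
Suppose that the chain is infinite and that $f$ or $g$ is algebraic over
$\K(\lambda)$. Then $f$ is quadratic, and Equation (\ref{comp}) has a solution with
\[
\Lambda=0,\qquad A=\mu\,\Phi\sigma_3\Phi^{-1},\qquad
\mu=\lambda^N+\mu_{N-1}\lambda^{N-1}+\cdots\in\C((\lambda^{-1})),\quad N\ge0.
\]
In particular, $R=2\mu f/(1+fg)$ is a polynomial in $\lambda$.
\end{proposition}
\pf Neither $f$ nor $g$ is rational, by Lemma \ref{shift}. Every conjugate of an
algebraic solution of Equation (\ref{ricf}) is again a solution. By Lemma
\ref{two}, $f$ and $-1/g$ are therefore the two roots of $R-2PX-QX^2$, for some
$P,Q,R\in\K[\lambda]$ without common factor.

The columns of $\Phi$ are then eigenvectors of the traceless matrix $A$. Thus
$A=\mu\Phi\sigma_3\Phi^{-1}$, where $\mu=P+Qf$ and $\mu^2=P^2+QR\ne0$. Dividing
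$A$ by an element of $\K$, we may assume that $\mu$ has leading coefficient $1$.
Equation (\ref{Phi}) gives $A'-[B,A]=(\mu'/\mu)A$. As the entries of $A$ have no
common factor, $\mu'/\mu$ is a polynomial in $\lambda$. Since
$\deg\mu'<\deg\mu$, it is zero. $\square$

\subsection{Transcendental generating functions}
The next proposition is a version, for the particular series $f$ and $g$, of a
known alternative in parameterized Galois theory: an equation with group
${\rm SL}_2$ is isomonodromic or has the largest possible parameterized group.
This alternative is due to Cassidy and Singer \cite{Cas,CS}; see also
\cite{Dr,HMO}. Our series lie in a field with new constants, so we give a direct
proof. It uses prolongation in the parameter, as in \cite{Ov}.

We need the following facts from Picard--Vessiot theory \cite[Chapter 1]{PS}.
Let $k$ be an algebraically closed differential field of characteristic zero
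with constants $C$, let $\mathcal G$ be a connected linear algebraic group over
$C$, and let ${\bf B}\in{\rm Lie}\,\mathcal G(k)$. The equation
${\bf Y}'={\bf BY}$ makes $k[\mathcal G]$ a differential ring, and its quotient by
a maximal differential ideal is a Picard--Vessiot ring. The Galois group $\Gamma$
is a connected closed subgroup of $\mathcal G$, acting by
${\bf Y}\mapsto{\bf Y}\gamma$. Its fixed field is $k$, and its dimension is that
of the Picard--Vessiot ring. In particular, if $\Gamma=\mathcal G$, then
$k[\mathcal G]$ has no nonzero proper differential ideal.

\begin{proposition}\label{trans}
Suppose that $u\ne0$, that $f$ and $g$ are transcendental over $\K(\lambda)$, and
that Equation (\ref{comp}) has no solution with $\Lambda\ne0$. Then the series
$\partial_\lambda^jf$, $\partial_\lambda^jg$ $(j\ge0)$ are algebraically
independent over $\K(\lambda)$.
\end{proposition}
\pf Let $k\subset\mathcal P$ be the algebraic closure of $\K(\lambda)$. Its field
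of constants $C$ is the algebraic closure of $\C(\lambda)$. Fix $r\ge1$ and put
$\mathcal G_j={\rm SL}_2(C[\varepsilon]/(\varepsilon^{j+1}))$, a connected group of
dimension $3(j+1)$ over $C$. Let $\Gamma\subset\mathcal G_r$ be the Galois group of
\begin{equation}
{\bf Y}'=(B+\varepsilon B_\lambda){\bf Y},\qquad \varepsilon^{r+1}=0,\label{jet}
\end{equation}
and let $\Gamma_j$ be its image in $\mathcal G_j$.

\smallskip\noindent{\it Step 1: $\Gamma_0={\rm SL}_2$.} A proper connected subgroup
of ${\rm SL}_2$ is solvable, and so has a common eigenvector $c\in C^2$. The first
component of ${\bf Y}|_{\varepsilon=0}\,c$ is nonzero because $u\ne0$. The ratio of
the second component to the first is fixed by $\Gamma$, so it is a solution of
Equation (\ref{ricf}) in $k$. Lemma \ref{two} and the hypothesis exclude this.

\smallskip\noindent{\it Step 2: $\Gamma_1=\mathcal G_1$.} The elements of
$\mathcal G_1$ are $(1+\varepsilon X)h$ with $X\in\mathfrak{sl}_2$ and
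$h\in{\rm SL}_2$. The kernel of $\Gamma_1\to\Gamma_0$ is a subspace of
$\mathfrak{sl}_2$ stable under the adjoint action, hence it is $0$ or
$\mathfrak{sl}_2$. Suppose that it is $0$. Then
$\Gamma_1=\{(1+\varepsilon X(h))h\}$ for a regular cocycle $X(h)$. Since
${\rm SL}_2$ is reductive, $X(h)=X_0-hX_0h^{-1}$ for some $X_0\in\mathfrak{sl}_2$.
Write
\[
{\bf Y}(1+\varepsilon X_0)\equiv Z_0+\varepsilon Z_1\pmod{\varepsilon^2}.
\]
Each element of $\Gamma$ multiplies $Z_0$ and $Z_1$ on the right by the same
matrix $h$. Therefore $M=Z_1Z_0^{-1}$ has entries in $k$. It is traceless, and
Equation (\ref{jet}) gives $M'=[B,M]+B_\lambda$. Replacing $M$ by the average of
its conjugates, we may assume that its entries lie in $\K(\lambda)$.

Write $M=A/\Lambda$, where $\Lambda\in\K[\lambda]$ is the monic least common
denominator. Then
\[
A'-[B,A]-\Lambda B_\lambda=(\Lambda'/\Lambda)A,
\]
so $\Lambda$ divides $\Lambda'$. Hence $\Lambda'=0$, and $(\Lambda,A)$ solves
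Equation (\ref{comp}), contrary to the hypothesis.

\smallskip\noindent{\it Step 3: $\Gamma=\mathcal G_r$.} By Step 2, the Lie algebra
of $\Gamma$ contains elements $X+O(\varepsilon)$ and
$\varepsilon X+O(\varepsilon^2)$ for every $X\in\mathfrak{sl}_2$. Since
$[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$, taking brackets gives elements
$\varepsilon^jX+O(\varepsilon^{j+1})$ for every $X$ and every $j\le r$. These span
the Lie algebra of $\mathcal G_r$.

\smallskip\noindent{\it Step 4: independence.} Put
${\bf f}=\sum_{j\le r}\varepsilon^j\partial_\lambda^jf/j!$, and define ${\bf g}$ in
the same way. Adjoin to $\mathcal P$ indeterminates $\eta_0,\dots,\eta_r$, and
extend the derivation by $\eta'=\{u{\bf f}-(\lambda+\varepsilon)/2\}\eta$, where
$\eta=\sum\eta_j\varepsilon^j$. By Equation (\ref{Phi}), the matrix
\[
\begin{pmatrix}1&-{\bf g}\\{\bf f}&1\end{pmatrix}
\begin{pmatrix}\eta&0\\0&\eta^{-1}(1+{\bf fg})^{-1}\end{pmatrix}
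\]
has determinant $1$ and solves Equation (\ref{jet}). It defines a differential
homomorphism $k[\mathcal G_r]\to\mathcal P(\eta_0,\dots,\eta_r)$, which is
injective by Step 3. The image has transcendence degree $3(r+1)$ over $k$, and
lies in the field generated by the $3(r+1)$ coefficients of ${\bf f}$, ${\bf g}$
and $\eta$. These coefficients are thus algebraically independent. As $r$ is
arbitrary, the proof is complete. $\square$

\medskip\noindent{\sl Proof of Theorem \ref{main}.} Lemma \ref{direct} shows that
(iv) implies (i), and (i) obviously implies (ii). Propositions \ref{alg} and
\ref{trans} show that (ii) implies (iv). Specializing $t$ shows that (ii)
implies (iii).

Assume (iii). There are only countably many finite sets of monomials in
$\lambda$ and the series in question. Hence one such set is linearly dependent
over $\C$ at uncountably many $t_0$. Arrange the Laurent coefficients of these
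monomials as the columns of a matrix. Its maximal minors are holomorphic on
$D^*$ and have uncountably many zeros, so they vanish identically. The monomials
are therefore linearly dependent over $\K$, which gives (ii).

Finally, if $f$ is transcendental, then $1,f,f^2$ are linearly independent over
$\K(\lambda)$. So Equation (\ref{ricl}) forces $\Lambda\ne0$ and determines
$A/\Lambda$. The solution $Y$ is given by Equation (\ref{Y}). $\square$

\medskip
To apply the theorem we need a test that does not involve the unknown $A$. Put
\[
V=uv,\qquad I=v'/v,\qquad \hat a_n=a_n/v,\qquad \hat b_n=vb_n.
\]
Then $\hat a_0=1$, $\hat b_0=V$, and
\begin{equation}
\hat a_n=\hat a_{n-1}'+I\hat a_{n-1}+V\sum_{k=0}^{n-2}\hat a_k\hat a_{n-2-k},\qquad
\hat b_n=\hat b_{n-1}'-I\hat b_{n-1}+\sum_{k=0}^{n-2}\hat b_k\hat b_{n-2-k}.\label{hat}
\end{equation}
\begin{corollary}\label{test}
Suppose that the chain is infinite, that the conditions of Theorem \ref{main}
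hold, and that $F$ is transcendental. Then $t$ belongs to the field $\K_0$
generated over $\C$ by $V$, $I$ and their derivatives.
\end{corollary}
\pf By Equation (\ref{hat}), $\varphi=f/v$ has coefficients in $\K_0$. It
satisfies $\Lambda\varphi_\lambda=R/v-2P\varphi-vQ\varphi^2$. Apply a
$\K_0$-linear projection $\K\to\K_0$ to each coefficient of this identity. Since
$1,\varphi,\varphi^2$ are linearly independent over $\K(\lambda)$, the polynomials
$P$ and $vQ$ are unchanged. Thus $(P+Qf)/\Lambda$ has coefficients in $\K_0$. By
Equation (\ref{closed}), its coefficient of $\lambda^0$ has derivative $-1/2$.
$\square$

\subsection{Terminating chains}
If $\kappa_n=0$ for some $n>0$, then $F$ is rational by Lemma \ref{shift}. The
following theorem covers the one remaining case.
\begin{theorem}\label{semi}
Suppose that $\kappa_n\ne0$ for $n\ge-m$ and $\kappa_{-m-1}=0$, where $m\ge0$.
Then $F$ satisfies an algebraic differential equation in $\lambda$ over
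$\K(\lambda)$ if and only if $\kappa_{-m+1}/\kappa_{-m}$ satisfies a nontrivial
homogeneous linear differential equation with coefficients in $\C[t]$.
\end{theorem}
\pf By Lemma \ref{shift}(i) we may assume that $m=0$, so $u=0$. For $w\in\K$ put
$L[w]=\sum_{n\ge0}w^{(n)}\lambda^{-n-1}$. Then $f=L[v]$, and
\[
L[w]'=\lambda L[w]-w,\qquad \lambda L[w]=w+L[w'],\qquad
L[tw]=(t-\partial_\lambda)L[w].
\]
Put $\ell_j=L[t^jv]=(t-\partial_\lambda)^jf$. For $e_j\in\C[\lambda]$ we have
\begin{equation}
\sum_je_j(\lambda)\ell_j\equiv L[w]\pmod{\K[\lambda]},\qquad
w=\sum_je_j(\partial_t)(t^jv).\label{Lw}
\end{equation}
A linear equation for $v$ can be written as $w=0$, and then (\ref{Lw}) is a
differential equation for $f$.

Conversely, suppose that the $\ell_j$ are algebraically dependent over
$\K(\lambda)$. Choose a relation $S(X_0,X_1,\dots)$ of least total degree $d$,
with the fewest monomials of degree $d$, one of which has coefficient $1$. Extend
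the derivation to polynomials by $X_j'=\lambda X_j-t^jv$. Then $S'-d\lambda S$ is a
relation with fewer monomials of degree $d$, so it vanishes. In particular, the
coefficients of degree $d$ lie in $\C(\lambda)$.

Choose a partial derivative $T$ of $S$, of order $d-1$, which has degree exactly
one. Differentiating $S'=d\lambda S$ with respect to the $X_j$ gives
$T'=\lambda T$. Hence $T(\ell_0,\ell_1,\dots)=0$ by (\ref{deg}). Thus
$\sum e_j\ell_j$ is rational for some $e_j\in\C[\lambda]$, not all zero. By
(\ref{Lw}), $L[w]$ is rational, so some Wronskian of $w,w',w'',\dots$ vanishes.
Then $w$ satisfies a linear equation with constant coefficients, which is the
required equation for $v$. $\square$

\section{Painlev\'e Equations}
\subsection{Characterization of P$_{\rm IV}$}
For an infinite chain, Equation (\ref{comp}) gives $\deg Q=\deg R=\deg P-1$ and
$\deg\Lambda\le\deg P$. Let $\deg P=2$ and $\Lambda=l_2\lambda^2+l_1\lambda+l_0$.
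Solving (\ref{comp}) from the highest power of $\lambda$ downwards, we obtain
\begin{align*}
P&=-\tfrac12(E_2\lambda^2+E_1\lambda+U),\\
Q&=(E_2\lambda+E_1)u-(E_2u)',\qquad R=-(E_2\lambda+E_1)v-(E_2v)'.
\end{align*}
Here $E_j=l_jt+c_j$ with constants $c_j$, and $U=2E_2uv+2l_2\int uv\,dt+E_0$. The
remaining conditions are
\begin{equation}
(E_2v)''+(E_1v)'+Uv=0,\qquad (E_2u)''-(E_1u)'+Uu=0.\label{N2}
\end{equation}
For $\Lambda=1$, $\lambda$, $\lambda^2$ and $\lambda(\lambda-1)$, the singularities
of $A/\Lambda$ are those of the Jimbo--Miwa problems \cite{JM} for \PJ{II},
\PJ{IV}, \PJ{III} and \PJ{V}, respectively.

The seeds of the \PJ{IV} chain satisfy \cite{JKM4}
\begin{equation}
\begin{split}
v''+tv'+2uv^2+(\alpha_0-\alpha_1)v&=0,\\
u''-tu'+2u^2v+(\alpha_0-\alpha_1-2)u&=0.
\end{split}\label{seed4}
\end{equation}
This is Equation (\ref{N2}) with $\Lambda=\lambda$, $E_2=1$, $E_1=t$ and
$E_0=-2\theta$, where $\theta=(1-\alpha_0+\alpha_1)/2$. In this case
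\begin{equation}
P=-\frac{\lambda^2+t\lambda}{2}-uv+\theta,\quad Q=(\lambda+t)u-u',\quad
R=-(\lambda+t)v-v',\label{A4}
\end{equation}
and Lemma \ref{direct} recovers the Riccati equation and the isomonodromic problem
of \cite{JKM4}. The converse reads as follows.

\begin{proposition}
Suppose that the chain is infinite, that $f$ is transcendental, and that it
satisfies Equation (\ref{ricl}) for some $P,Q,R\in\K[\lambda]$ with
$\Lambda=\lambda$, $\deg P=2$ and $A|_{\lambda=0}\ne0$. Then, after an affine change
of $t$ and a constant rescaling of the seeds, Equation (\ref{seed4}) holds and
$y=v'/v+t$ solves \PJ{IV}.
\end{proposition}
\pf By Theorem \ref{main} and the uniqueness of $A/\Lambda$, Equation (\ref{comp})
holds. So does Equation (\ref{N2}), with $E_2=c_2\ne0$, $E_1=t+c_1$ and $E_0=c_0$.
Let $P_0,Q_0,R_0$ denote the values at $\lambda=0$. If $R_0=0$, Equation
(\ref{comp}) gives $P_0=0$ and then $Q_0=0$. Hence $R_0\ne0$.

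Take $(t+c_1)/\sqrt{c_2}$ as the new variable and multiply both seeds by
$\sqrt{c_2}$. This gives Equation (\ref{seed4}) with $\alpha_0-\alpha_1=c_0+1$, and
now $R_0=-vy\neq0$. By Equation (\ref{comp}) at $\lambda=0$, the quantity
$P_0^2+Q_0R_0$ is a constant, which we call $\alpha_2^2/4$, and
\[
2P_0=y'+y^2-ty,\qquad P_0'=(P_0-\theta)y+\frac{P_0^2-\alpha_2^2/4}{y}.
\]
Eliminating $P_0$ yields Equation (\ref{P4}). $\square$

\subsection{The chains for P$_{\rm III}$, P$_{\rm V}$ and P$_{\rm VI}$}
Denote the independent variable of these equations by $x$. They are Hamiltonian
systems $\delta q=\partial H/\partial p$, $\delta p=-\partial H/\partial q$, where
$\delta=d/dt$. Here $t=\log x$ for \PJ{III} and \PJ{V}, and $t=\log((x-1)/x)$ for
\PJ{VI}. We call a solution \emph{generic} if $x,q,p$ are algebraically
independent over $\C$.

For a generic solution, Okamoto's theorem \cite{Ok} provides nonzero functions
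$\tau_n$ $(n\in\mathbb Z)$ with $\delta^2\log\tau_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$.
They are the $\tau$ functions of its B\"acklund transforms along a translation,
multiplied by elementary factors. Thus $\kappa_n=\tau_n/\tau_0$ is an infinite
chain. Its data $V=\delta^2\log\tau_0$ and $I=\delta\log(\tau_1/\tau_0)$ are as
follows, where $c$ stands for a constant whose value will not matter (see
\cite[Section 4]{KMNOY}, and \cite[Section 2]{FW} for \PJ{VI}).

\smallskip\noindent\PJ{III}:
\begin{gather*}
H=q^2p^2-(q^2+\beta_1q-x)p+\beta_2q,\\
V=xp,\qquad I=q(1-p)+c.
\end{gather*}
\PJ{V}:
\begin{gather*}
H=p(p+x)q(q-1)+\alpha_2xq-\alpha_3qp-\alpha_1p(q-1),\\
V=x(\partial_xH+\alpha_1),\qquad I=p(q-1)-x+c.
\end{gather*}
\PJ{VI}, with $\alpha_0+\alpha_1+2\alpha_2+\alpha_3+\alpha_4=1$:
\begin{gather*}
\begin{split}
H={}&q(q-1)(q-x)p^2+\alpha_2(\alpha_1+\alpha_2)(q-x)\\
&-\{\alpha_4(q-1)(q-x)+\alpha_3q(q-x)+(\alpha_0-1)q(q-1)\}p,
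\end{split}\\
V=x(x-1)\{\partial_xH+\alpha_2(1-\alpha_0)\},\\
I=-q(q-1)p-(\alpha_1+\alpha_2)q+(\alpha_0+\alpha_1)x+c.
\end{gather*}

\begin{theorem}\label{no}
For each of these three chains, for all values of the parameters and every
generic solution, the series $\partial_\lambda^jF(t,\lambda)$,
$\partial_\lambda^jG(t,-\lambda)$ $(j\ge0)$ are algebraically independent over
$\K(\lambda)$. In particular, $F/\lambda$ is not the ratio of two components of a
solution of any linear differential system in $\lambda$ with rational
coefficients.
\end{theorem}
\pf By Theorem \ref{main} and Corollary \ref{test}, it suffices to show that
$t\notin\C(x,q,p)$ and that $F$ is not algebraic. We do both by reduction at $x=0$.

Let $H_0$ and $I_0$ be the values of $H$ and $I$ at $x=0$, and let $\delta_0$ be
the Hamiltonian vector field of $H_0$ on $\C(q,p)$. With $z=qp$ we have
\[
\begin{array}{l|l|l}
&H_0&I_0-c\\\hline
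{\rm P_{III}}&z^2-\beta_1z-q(z-\beta_2)&-z+q\\
{\rm P_{V}}&z^2-(\alpha_1+\alpha_3)z-p(z-\alpha_1)&z-p\\
{\rm P_{VI}}&-z^2+(\alpha_0+\alpha_4-1)z+q(z+\alpha_2)(z+\alpha_1+\alpha_2)&
z-q(z+\alpha_1+\alpha_2)
\end{array}
\]
Put $\xi=p$ for \PJ{V} and $\xi=q$ otherwise. In each case
\begin{equation}
H_0=\pm(z^2-\beta z)+\xi\pi(z),\qquad \delta_0\xi=\pm\xi\,\partial_zH_0,\qquad
\delta_0z=\pm\xi\pi(z),\label{limit}
\end{equation}
with a constant $\beta$ and a polynomial $\pi\ne0$. The signs depend on the case
and play no role.

\smallskip\noindent{\it Step 1: $t\notin\C(x,q,p)$.} By Equation (\ref{limit}),
$\C(q,p)=\C(z,H_0)$ and $\delta_0z=\pm(z-z_+)(z-z_-)$, where $z_\pm$ are the roots
of $\pm(X^2-\beta X)=H_0$. Put $\omega=z_+-z_-$ and $\zeta=(z-z_+)/(z-z_-)$. These
are algebraically independent, $\C(q,p)\subset\C(\omega,\zeta)$, and
$\delta_0=\pm\omega\zeta\,\partial/\partial\zeta$. Expanding in powers of $\zeta$,
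we see that $\delta_0\rho=1$ has no solution in $\C(q,p)$. We also see that
$\delta_0\rho=\nu\rho$ has no nonzero solution when $\nu\in\C\setminus\{0\}$.

Now suppose that $t=x^k\rho+O(x^{k+1})$ with $0\ne\rho\in\C(q,p)$. Then
\[
1=\delta t=x^k(\delta_0\rho\pm k\rho)+O(x^{k+1}).
\]
This is impossible for $k>0$. For $k=0$ and $k<0$ it gives the two equations just
excluded.

\smallskip\noindent{\it Step 2: $F$ is not algebraic.} The ring
$\mathcal R=\C[x,q,p]$ and its ideal $x\mathcal R$ are stable under $\delta$, and
$I\in\mathcal R$, $V\in x\mathcal R$. By Equation (\ref{hat}),
\[
\hat b_n\in x\mathcal R,\qquad
\hat a_n\equiv(\delta_0+I_0)^n\,1\pmod{x\mathcal R}.
\]
In particular, the coefficients of $fg$ lie in $x\mathcal R$. If $F$ were
algebraic, $\mu(f/v)/(1+fg)$ would be a polynomial in $\lambda$ by Proposition
\ref{alg}. Its coefficient of $\lambda^{-1}$, taken modulo $x$, would give
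\[
\sum_{n=0}^N\mu_n(\delta_0+I_0)^n\,1=0,\qquad \mu_n\in\C,\quad\mu_N=1.
\]
By Equation (\ref{limit}), $\delta_0$ maps $\C[\xi,z]$ into $\xi\,\C[\xi,z]$.
Reducing modulo $\xi$, we get $\sum_{n=0}^N\mu_n(c\pm z)^n=0$, a contradiction.

The last assertion follows because such a ratio satisfies an algebraic
differential equation in $\lambda$. $\square$

\medskip
This does not conflict with \cite{Mano,IMT}. The entries used there are defined
from the isomonodromic problem itself, whereas those of \cite{KMNOY} are defined
by the recurrence (\ref{rec}).

\subsection{Growth of the entries for P$_{\rm IV}$}
The $2$-summability proved in \cite{JKM4} bounds the entries from above, but does
not decide whether $F$ diverges. Let the seeds satisfy Equation (\ref{seed4}). For
$\Lambda=\lambda$ and the matrix (\ref{A4}), the formal solution (\ref{Y}) is
\begin{equation}
{\rm e}^{-\lambda^2/4-\lambda t/2}\,\lambda^\theta\,(1+O(\lambda^{-1}))
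\begin{pmatrix}1\\f\end{pmatrix}.\label{formal}
\end{equation}
For each $k\in\mathbb Z$ there is a unique solution $Y^{[k]}$ of (\ref{lax}) which
is asymptotic to (\ref{formal}) in $|\arg\lambda-k\pi|<3\pi/4$ \cite{JM,FIKN}.
Since $A$ and $B$ are traceless, the Stokes multipliers
\[
s_\pm=\det\bigl(Y^{[\pm1]},Y^{[0]}\bigr)
\]
depend on neither $\lambda$ nor $t$.

\begin{theorem}\label{growth}
(i) We have $s_+=s_-=0$ if and only if $\kappa_n=0$ for some $n>0$, that is, if
and only if $F$ is rational.

\noindent(ii) Otherwise, for each $t\in D^*$, as $n\to\infty$,
\begin{equation}
a_n(t)=\frac{{\rm e}^{-t^2/4}}{2\sqrt\pi}\,n^{-\theta}\left(\frac n{\rm e}\right)^{n/2}
\sum_\pm s_\pm\,{\rm e}^{\pm i\left(\frac{\pi n}2+t\sqrt n-\pi\theta\right)}
\left(1+O(n^{-1/2})\right).\label{asym}
\end{equation}
In particular, $\limsup_{n\to\infty}\bigl(|a_n(t)|/\sqrt{n!}\bigr)^{1/n}=1$, and
$F$ diverges for every $t\in D^*$.
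\end{theorem}
\pf We use the classical Cauchy--Heine argument \cite{Bal}. Fix $t$ and put
$f^{[k]}=Y_2^{[k]}/Y_1^{[k]}$. Choose $\rho$ so large that $Y_1^{[k]}\ne0$ for
$|\lambda|\ge\rho$, $|\arg\lambda-k\pi|\le\pi/2$ and $k=0,\pm1$. By uniqueness,
\begin{equation}
Y^{[1]}({\rm e}^{2\pi i}\lambda)={\rm e}^{2\pi i\theta}\,Y^{[-1]}(\lambda),\label{mon}
\end{equation}
so $f^{[1]}$ and $f^{[-1]}$ define the same function in the left half-plane. Let
$\tilde f$ be this function there, and $f^{[0]}$ in the right half-plane. Then
$\tilde f$ is asymptotic to $f$, uniformly in all directions. Its jumps on
$\arg\lambda=\pm\pi/2$ are
\[
f^{[0]}-f^{[\pm1]}=\frac{s_\pm}{Y_1^{[0]}Y_1^{[\pm1]}}
=s_\pm\,{\rm e}^{\lambda^2/2+\lambda t}\lambda^{-2\theta}\,(1+O(\lambda^{-1})).
\]
The entry $a_n$ is the limit of $\frac1{2\pi i}\oint\lambda^n\tilde f\,d\lambda$
over large circles. Shrinking each half of the circle to radius $\rho$, we obtain
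the exact formula
\begin{equation}
a_n=\frac1{2\pi i}\oint_{|\lambda|=\rho}\lambda^n\tilde f\,d\lambda
+\sum_\pm\frac{s_\pm}{2\pi}\int_\rho^\infty
\left.\frac{\lambda^n}{Y_1^{[0]}Y_1^{[\pm1]}}\right|_{\lambda={\rm e}^{\pm\pi i/2}x}dx.
\label{moment}
\end{equation}
The first term is $O(\rho^n)$. The integrals in the sum are
\[
{\rm e}^{\pm\pi i(n-2\theta)/2}\int_\rho^\infty
x^{n-2\theta}{\rm e}^{-x^2/2\pm itx}\,(1+O(x^{-1}))\,dx.
\]
Put $x=\sqrt n+\eta$. Then $x^n{\rm e}^{-x^2/2}=(n/{\rm e})^{n/2}{\rm e}^{\chi}$, where
\[
\chi=n\log(1+\eta/\sqrt n)-\sqrt n\,\eta-\eta^2/2\le-\eta^2/2.
\]
Hence the range $|\eta|>n^{1/6}$ gives a relative contribution smaller than any
power of $n$. For $|\eta|\le n^{1/6}$ we have
\[
\chi=-\eta^2+O\!\left(\frac{|\eta|^3}{\sqrt n}\right),\qquad
x^{-2\theta}(1+O(x^{-1}))=n^{-\theta}\left(1+O\!\left(\frac{1+|\eta|}{\sqrt n}\right)\right).
\]
Since $\int_{\mathbb R}{\rm e}^{-\eta^2\pm it\eta}d\eta=\sqrt\pi\,{\rm e}^{-t^2/4}$,
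Equation (\ref{asym}) follows whenever $(s_+,s_-)\ne(0,0)$.

On passing from $n$ to $n+1$, the two terms of the sum in (\ref{asym}) are
multiplied by $\pm i+o(1)$. So they cannot cancel at both indices, and Stirling's
formula gives the stated upper limit. In particular, $F$ is then not rational.

It remains to consider $s_+=s_-=0$. Then $Y^{[-1]}$, $Y^{[0]}$ and $Y^{[1]}$ are
proportional, and their asymptotics show that they are equal. By Equation
(\ref{mon}), ${\rm e}^{\lambda^2/4+\lambda t/2}\lambda^{-\theta}Y^{[0]}$ is single
valued. It is bounded at infinity and has moderate growth at the regular singular
point $\lambda=0$, so it is a polynomial in $\lambda^{-1}$. Hence $f(t,\lambda)$ is
rational for each $t\in D^*$, and $\kappa_n(t)=0$ for large $n$. Some $\kappa_n$
then has uncountably many zeros and vanishes identically. $\square$

\section{Concluding Remarks}
We have determined all solutions of the Toda equation whose generating function
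satisfies an algebraic differential equation in the spectral parameter. The
Riccati equation in $t$ belongs to every chain, but for an infinite chain an
equation in $\lambda$ exists only in the finite-gap and isomonodromic cases. Among
Okamoto's five chains for generic solutions, those of \PJ{II} and \PJ{IV} treated
in \cite{JKM2,JKM4} are the only ones that have such an equation. For \PJ{IV}, the
entries are the moments (\ref{moment}), and their generating function converges
only when it is rational.

We close with two comments. First, Theorem \ref{no} concerns the chains rather
than the Painlev\'e equations themselves: the isomonodromic problems of \PJ{III}
and \PJ{V} do occur in Equation (\ref{N2}), with $t$ linear in $x$ instead of
logarithmic. Second, Adler \cite{Ad} obtained \PJ{III}, \PJ{V} and \PJ{VI} by
closing dressing chains with a shift of the spectral parameter. This suggests that
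for the chains of Theorem \ref{no} a difference equation in $\lambda$ takes the
place of Equation (\ref{ricl}). We have not pursued this here.

\end{document}
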